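# QUASIFOLDS ARE DETERMINED BY THEIR SMOOTH CONVOLUTION ALGEBRAS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We show that two quasifolds are diffeomorphic if and only if the algebras of compactly supported smooth functions on their structure groupoids are Morita equivalent as abstract complex algebras. Every equivalence bimodule comes from a diffeomorphism and a line bundle. The result extends to all étale groupoids with faithful, linearizable isotropy. It fails for the C\*-completions.

## Introduction

In [IZP21], Iglesias-Zemmour and Prato attach a structure groupoid $G$ to each atlas of a quasifold, and prove that diffeomorphic quasifolds have Morita equivalent algebras $C^*(G)$. They leave open the problem of recovering the quasifold from its algebra (*op. cit.*, §11, Remark 3). The C\*-algebra cannot achieve this, since it forgets even the dimension (§13). We prove that its dense subalgebra $C_c^\infty(G)$ does (§12).

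THEOREM. *Let $X$, $X'$ be quasifolds, and let $G$, $H$ be the structure groupoids of countable atlases. Then $X$ and $X'$ are diffeomorphic if and only if the complex algebras $C_c^\infty(G)$ and $C_c^\infty(H)$ are Morita equivalent. In that case the C\*-algebras are Morita equivalent too.*

The equivalence is not required to respect a topology, an involution, a coproduct or a commutative subalgebra.

We deduce this from a description of all equivalence bimodules, stated in (§2) and proved in (§§3–11). It applies to the groupoids *with linear isotropy* of (§1). Besides quasifolds, these cover the holonomy of Riemannian and transversely affine foliations, and all free smooth actions of countable groups.

THEOREM. *Let $G$, $H$ be étale groupoids with linear isotropy. Every equivalence bimodule between $C_c^\infty(G)$ and $C_c^\infty(H)$ is the space of compactly supported smooth sections of an equivariant line bundle over a smooth equivalence between $G$ and $H$. These data are unique up to isomorphism.*

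The difficulty lies in the isotropy groups, which can be infinite and can be nontrivial on a dense set. We first split each fibre of the bimodule into lines indexed by 1-jets (§7). We then show that these lines vary continuously (§9) and smoothly (§10), including where the isotropy jumps.

The passage between quasifolds and groupoids is well understood. Karshon and Miyamoto made it an equivalence of categories [KM22], and Miyamoto extended it to a class that includes Riemannian foliations [Miy23]. The passage from groupoids to smooth algebras is functorial, by Mrčun [Mr99] and, for general Lie groupoids, by Aretz and Blohmann [AB25].

The reconstruction theorems we know of for groupoids use more than the algebra. The closest to ours are those of Mrčun [Mr07] and Kališnik–Mrčun [KaM07]. They recover étale groupoids and principal bundles when the subalgebra of functions on the objects and a coproduct are given. Renault uses a Cartan subalgebra [Ren08], and Choi, Gardella and Thiel use an $L^p$-operator norm with $p\ne2$ [CGT24]. An orbifold is determined by its invariant smooth functions [Wat17], but on a quasifold these may all be constant. For the irrational tori, the C\*-algebra already suffices [Rie81, DI85].

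NOTE 1. Following the modules of points through an equivalence is the method of Gabriel-type theorems in algebraic geometry, see [CG13]. For related results on tame algebraic stacks with trivial generic stabilizer, see Ito and Olander [IO26].

NOTE 2. Some tools are classical. In (§4) we use Amitsur's countable dimension argument, and the Baire argument behind Grothendieck's factorization theorem. The lemma of (§6) is a variant of the Motzkin–Taussky theorem [MT55], and its proof adapts Kato's [Kat76, Ch. II, §2].

## Groupoids and Bimodules

We fix the class of groupoids and state the main result. Manifolds are Hausdorff, second countable and of pure dimension. Functions are complex valued unless otherwise stated.

**1. GROUPOIDS WITH LINEAR ISOTROPY** — Let $G$ be an étale Lie groupoid over $M$. We write $G_x$ for the set of arrows with source $x$, and $\Gamma_x$ for the isotropy group. An arrow $g\in G_x$ extends to a unique germ of bisection, also denoted $g$. Thus $gx'$ makes sense for $x'$ near $x$.

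DEFINITION. *$G$ has* linear isotropy *if, for every $x\in M$, the group $\Gamma_x$ acts faithfully on $T_xM$, and there is a chart centered at $x$ in which the germ of every $\gamma\in\Gamma_x$ is linear.*

This holds when all isotropy is trivial. It also holds for the groupoid of germs of a countably generated pseudogroup preserving a linear connection, as one sees in exponential charts.

An *equivalence* between $G$ and a groupoid $H$ over $N$ is a manifold $Z$ with commuting actions, of $G$ on the left along $Z\to M$ and of $H$ on the right along $Z\to N$, such that $Z\to N$ is $G$-principal and $Z\to M$ is $H$-principal.

**2. EQUIVALENCE BIMODULES** — Let $A=C_c^\infty(G)$ and $B=C_c^\infty(H)$, with the convolution $(aa')(g)=\sum_{g_1g_2=g}a(g_1)a'(g_2)$. The algebra $A$ has local units in $C_c^\infty(M)$. All modules $\mathcal W$ are assumed to satisfy $A\mathcal W=\mathcal W$, so that $C^\infty(M)$ acts on them. The same convention applies on the right, and to $B$.

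DEFINITION. *An $(A,B)$-bimodule $P$ is an* equivalence bimodule *if there are a $(B,A)$-bimodule $Q$ and surjective bimodule maps $P\otimes_BQ\to A$ and $Q\otimes_AP\to B$, written as products, with $(pq)p'=p(qp')$ and $(qp)q'=q(pq')$. We then call $A$ and $B$* Morita equivalent.

Everything is linear over $\mathbf C$. As usual, the two maps are bijective and $P\otimes_B-$ is an equivalence of module categories.

Let $Z$ be an equivalence, and let $E\to Z$ be an *equivariant* complex line bundle, that is, one with commuting linear lifts of both actions. Then $C_c^\infty(Z,E)$ is a bimodule:
$$(ap)(z)=\sum_g a(g)\,g\cdot p(g^{-1}z),\qquad (pb)(z)=\sum_h b(h)\,p(zh^{-1})\cdot h.\tag{1}$$

THEOREM. *Let $G$ and $H$ have linear isotropy. The assignment $(Z,E)\mapsto C_c^\infty(Z,E)$ is a bijection from isomorphism classes of such pairs onto isomorphism classes of equivalence $(A,B)$-bimodules.*

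That $C_c^\infty(Z,E)$ is an equivalence bimodule is standard, compare [Mr99]. One takes $Q=C_c^\infty(Z,E^*)$ with the sides exchanged, and
$$(pq)(g)=\sum_z\langle q(z),g^{-1}p(gz)\rangle,\qquad (qp)(h)=\sum_z\langle q(z),p(zh)h^{-1}\rangle .$$
Sections with small support give all functions with small support on $M$ and on $N$. These generate $A$ and $B$ as ideals, so both products are onto. Our task is the converse.

## The Fibres of an Equivalence Bimodule

Until the end of (§11), $G$ and $H$ have linear isotropy and $P,Q$ are as in the definition. We write $\mathfrak m_x$ for the ideal of smooth functions vanishing at $x$. What is proved for $P$ holds also for $Q$, $A$ and $B$. It also has a *mirror* version, with left and right exchanged.

**3. COORDINATES** — Put $\langle q,p\rangle=(qp)|_N$. This is $C^\infty(N)$-linear in $p$.

PROPOSITION. *There are sequences $p_\alpha\in P$ and $q_\alpha\in Q$ such that, for every $p\in P$, almost all $\langle q_\alpha,p\rangle$ vanish and $p=\sum_\alpha p_\alpha\langle q_\alpha,p\rangle$.*

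*Proof.* Choose a locally finite family $\beta_j\in B$, supported in bisections, with $\sum_j\beta_j(h)^2=1$. Put $\check\beta_j(h)=\beta_j(h^{-1})$. Then $b=\sum_j\beta_j\,(\check\beta_jb)|_N$ for every $b\in B$.

Next choose a locally finite family $\chi_k\in C_c^\infty(M)$ with $\sum\chi_k^2=1$, and write $\chi_k=\sum_ip_{ki}q_{ki}$. Then $p=\sum p_{ki}(q_{ki}\chi_kp)$. It remains to enumerate the pairs $(p_{ki}\beta_j,\ \check\beta_jq_{ki}\chi_k)$. □

Let $\mathbf C^\infty=\bigcup_d\mathbf C^d$. We identify $p$ with the smooth map $y\mapsto p(y)=(\langle q_\alpha,p\rangle(y))_\alpha$, which takes its values in some $\mathbf C^d$.

A $C^\infty(N)$-linear endomorphism $S$ of $P$ acts by the smooth matrix $\hat S(y)=(\langle q_\alpha,Sp_\beta\rangle(y))$. This matrix maps each $\mathbf C^d$ into some $\mathbf C^{d'}$, with $d'$ independent of $y$. We thus obtain matrices $\hat a$ for $a\in A$ and $\hat f$ for $f\in C^\infty(M)$. The matrix $\Pi$ of the identity is idempotent, and $\hat S=\Pi\hat S\Pi$. The *fibre* of $P$ at $y$ is the $A$-module
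$$P_y=P/P\mathfrak m_y=\Pi(y)\mathbf C^\infty .$$
A vector $e\in P_y\cap\mathbf C^d$ is the value at $y$ of $\sum_{\beta\le d}e^\beta p_\beta$.

**4. AUTOMATIC FINITENESS** — Call a $C^\infty(M)$-module $\mathcal W$ *punctual* if $\mathcal W=\bigoplus_x\mathcal W^x$, where $\mathcal W^x$, the *part at* $x$, consists of the vectors killed by a power of $\mathfrak m_x$.

PROPOSITION. (a) *Every $C^\infty(M)$-module of countable dimension is punctual. This applies to $P/P\mathfrak m_y^k$.*

(b) *For every $d$ there is a $d'$ such that $\hat f(y)\mathbf C^d\subset\mathbf C^{d'}$ for all $f\in C^\infty(M)$ and all $y$. In particular, each $C^\infty(M)p$ lies in a finitely generated $C^\infty(N)$-submodule of $P$.*

*Proof.* (a) Let $I$ be the annihilator of a vector, and let $(t_1,\dots,t_m):M\to\mathbf R^m$ be an embedding. The functions $(t_i-\lambda)^{-1}$, for $\lambda\notin\mathbf R$, form an uncountable family, so they are linearly dependent modulo $I$. Hence $I$ contains $\pi_i(t_i)$ for some nonzero polynomial $\pi_i$.

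The $\pi_i(t_i)$ have finitely many common zeros. Near such a zero $x$, each is a unit times a power of $t_i-t_i(x)$. By a partition of unity, $I$ contains all functions vanishing to a sufficiently high order at these points. This gives (a).

(b) Fix $p$. By (a), for each $y$ the vector $\hat f(y)p(y)$ depends only on a finite jet of $f$ at finitely many points. Thus the subspaces
$$\{f\mid \hat f(y)p(y)\in\mathbf C^{d'}\text{ for all }y\}$$
of the Fréchet space $C^\infty(M)$ are closed. They cover it as $d'$ varies, so by Baire's theorem one of them is the whole space. Apply this to $p_1,\dots,p_d$. □

**5. THE FIBRES ARE SUMS OF EIGENSPACES** — We now use the equivalence of module categories.

PROPOSITION. (a) *The part of $P_y$ at $x$ is killed by $\mathfrak m_x$.*

(b) *The points $x$ where this part is nonzero form exactly one $G$-orbit.*

*Proof.* (a) The module $B_y=B/B\mathfrak m_y$ has basis $H_y$, and $P_y=P\otimes_BB_y$. Morphisms from $B_y$ to a module correspond to vectors killed by $\mathfrak m_y$. So $\operatorname{End}(B_y)\simeq\mathbf C[\Gamma_y]$, and every nonzero submodule of $B_y$ receives a nonzero morphism from $B_y$. By equivalence, $P_y$ has the same two properties. It is also finitely generated: if $\sum q'_ip'_i\in C_c^\infty(N)$ equals $1$ at $y$, then the $p'_i(y)$ generate it.

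The spaces $R^k=\bigoplus_x\mathfrak m_x^kP_y^x$ are submodules, stable under all endomorphisms. By finite generation, $R^k=0$ for large $k$. An endomorphism with image in $R^1$ maps $R^k$ into $R^{k+1}$, so these endomorphisms form a nilpotent ideal. A complex group algebra has no nonzero nilpotent ideal, because $c^*c$ is not nilpotent when $c\neq0$. Hence $R^1$ receives no nonzero morphism from $P_y$, and $R^1=0$.

(b) The set in question is invariant and nonempty. The projection of $P/P\mathfrak m_y^2$ onto its part over one orbit is a central idempotent of
$$\operatorname{End}(P/P\mathfrak m_y^2)\simeq\operatorname{End}(B/B\mathfrak m_y^2)=\big((C^\infty(N)/\mathfrak m_y^2)\rtimes\Gamma_y\big)^{\rm op}.$$
If $\sum c_\gamma\gamma$ commutes with $\mathfrak m_y/\mathfrak m_y^2$, then $c_\gamma(y)=0$ for $\gamma\ne1$, since $\Gamma_y$ acts faithfully on that space. A central idempotent is therefore $0$ or $1$ modulo a nilpotent ideal, hence equal to $0$ or $1$. □

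NOTE. The proof of (a) applies unchanged to an equivalence bimodule between algebras $\mathbf C[V]\rtimes\Gamma$ and $\mathbf C[W]\rtimes\Gamma'$, where the groups act linearly on finite-dimensional complex vector spaces. It shows that the fibre at any $w\in W$, if punctual over $\mathbf C[V]$, is a sum of joint eigenspaces.

**6. DIAGONALIZABLE PENCILS** — We need the Motzkin–Taussky theorem without assuming a finite-dimensional subspace invariant under the whole pencil.

LEMMA. *Let $T_0,T_1$ be endomorphisms of a complex vector space such that every complex combination $sT_0+tT_1$ is diagonalizable. Assume that, for each vector $e$, all the vectors $(sT_0+tT_1)^ke$ lie in one finite-dimensional space $D_e$. Then $T_0T_1=T_1T_0$.*

*Proof.* Fix $e$ and put $T(t)=T_0+tT_1$. Outside a finite set of values of $t$, the span of the $T(t)^ke$ has constant dimension. It defines a rational map to a Grassmannian of $D_e$, which extends to $\mathbf P^1$. We obtain a holomorphic subbundle of $\mathbf P^1\times D_e$. By continuity, its fibres contain $e$ and are stable under $T(t)$, or under $T_1$ at infinity. We restrict all operators to this subbundle.

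Let $\mu$ be an eigenvalue of $T(t_0)$. Near $t_0$, on the image of the Riesz projector around $\mu$, diagonalizability at $t_0$ gives
$$T(t)=\mu+(t-t_0)U(t),\qquad U\text{ holomorphic}.$$
So each eigenvalue tending to $\mu$ has the form $\lambda=\mu+(t-t_0)\nu$, where $\nu$ is a bounded Puiseux series. Hence $\lambda'$ is bounded near $t_0$. The same argument for $T_1+t^{-1}T_0$ gives $\lambda=\mu t+\nu(1/t)$ near infinity, and $\lambda'$ is bounded there too. A bounded algebraic function is constant. Thus the eigenvalues are affine functions $a_j+b_jt$, which we list without repetition.

Their spectral projectors $\pi_j(t)$ are holomorphic wherever the values $a_j+b_jt$ are distinct. Eigenvalues that meet at $t_0$ have distinct slopes $b_j$, and these are the eigenvalues of $U(t)$. The Riesz projectors of $U(t)$ therefore extend the $\pi_j$ across $t_0$. The same holds at infinity, with $a_j$ in place of $b_j$.

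So $t\mapsto\pi_j(t)e$ is holomorphic from $\mathbf P^1$ to $D_e$, hence constant. Thus $e$ is a sum of common eigenvectors of $T_0$ and $T_1$. □

**7. SPLITTING THE FIBRES INTO LINES** — Put
$$E_{x,y}=P/(\mathfrak m_xP+P\mathfrak m_y).$$
By (§5), this is the part of $P_y$ at $x$, and also the part of $P/\mathfrak m_xP$ at $y$. Let $\theta_{x,y}:\mathbf C^\infty\to E_{x,y}\subset P_y$ be $\Pi(y)$ followed by the projection onto this part.

Let $V=T_xM\otimes\mathbf C$ and $W=T_yN\otimes\mathbf C$. For $z=(x,y,L)$, with $L:W\to V$ linear, let $E_z\subset E_{x,y}$ consist of the classes of those $p$ such that
$$fp-pf'\in\mathfrak m_x^2P+\mathfrak m_xP\mathfrak m_y+P\mathfrak m_y^2$$
whenever $f\in\mathfrak m_x$, $f'\in\mathfrak m_y$ and $df'_y=df_x\circ L$. Define the set
$$Z=\{z\mid E_z\ne0\}.$$
For $g\in G_x$, take $a\in A$ supported in a bisection and equal to $1$ near $g$. Multiplication by $a$ maps $E_z$ isomorphically onto $E_{gz}$, where $gz=(gx,y,Dg\circ L)$, and this map does not depend on $a$. The groupoid $H$ acts likewise on the right, and the two actions commute.

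THEOREM. (a) *We have $P_y=\bigoplus E_z$, the sum being over the $z\in Z$ above $y$. Each $E_z$ is a line, and each $L$ is invertible.*

(b) *The maps $Z\to N$ and $Z\to M$ are onto. $G$ acts freely and transitively on the fibres of the first, and $H$ on those of the second.*

(c) *For $e\in E_z$, $f\in C^\infty(M)$ and $v\in T_yN$,*
$$\theta_{x,y}\,\partial_v\hat f(y)\,e=df_x(Lv)\,e.\tag{2}$$

(d) *For each $p\in P$, the components $p[z]\in E_z$ of the vectors $p(y)$ all lie in one $\mathbf C^d$.*

*Proof.* Fix $x,y$ with $E_{x,y}\neq0$, and write $\theta=\theta_{x,y}$.

LEMMA 1. *Passing to leading terms at $(x,y)$ gives an equivalence bimodule*
$$\operatorname{gr}P=\mathbf C[V]\otimes E_{x,y}=E_{x,y}\otimes\mathbf C[W]$$
*between $\mathbf C[V]\rtimes\Gamma_x$ and $\mathbf C[W]\rtimes\Gamma_y$.*

◀ The linking algebra $\Lambda=\begin{pmatrix}A&P\\Q&B\end{pmatrix}$ is a bimodule over $C=C^\infty(M\sqcup N)$, projective on each side by (§3). Let $\mathfrak m\subset C$ be the ideal of $\{x,y\}$. Let $\Lambda_k$ be the part at $\{x,y\}$ of the punctual left module $\Lambda/\Lambda\mathfrak m^k$. The $k$ layers $\Lambda\mathfrak m^j/\Lambda\mathfrak m^{j+1}$ are sums of eigenspaces by (§5), so $\mathfrak m^k\Lambda_k=0$. We get three descriptions of $\Lambda_k$.

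- It is a bimodule summand of $\Lambda/\Lambda\mathfrak m^k$, hence projective over $C/\mathfrak m^k$ on the right.
- It is isomorphic to $\Lambda/(\mathfrak m^k\Lambda+\Lambda\mathfrak m^k)$. By the mirror argument, it is projective on the left too.
- It is the quotient of the algebra $\{\lambda\mid\mathfrak m^k\lambda\subset\Lambda\mathfrak m^k\}$ by its ideal $\Lambda\mathfrak m^k$. So it is a unital algebra containing $C/\mathfrak m^k$, compatibly with the projections $\Lambda_{k+1}\to\Lambda_k$.

By (§5) and its mirror, $\mathfrak m\Lambda_k=\Lambda_k\mathfrak m$. The powers of this ideal define a graded algebra $\bigoplus_j\mathfrak m^j\Lambda_{j+1}$. Its diagonal corners are $\mathbf C[V]\rtimes\Gamma_x$ and $\mathbf C[W]\rtimes\Gamma_y$. By projectivity, its upper corner has the stated form.

It remains to show that the products of the off-diagonal corners are onto. By (§5b), $P_y=AE_{x,y}$. So the unit arrow in $B_y$ is a sum $\sum q'_je_j$, with $e_j\in E_{x,y}$ and $q'_j\in Q/Q\mathfrak m_x$. Replacing each $q'_j$ by its part at $y$, we express $1\in\mathbf C[\Gamma_y]$ by products in $\Lambda_1$. In particular the $Q$-corner of $\Lambda_1$ is nonzero, so the same argument applies to $1\in\mathbf C[\Gamma_x]$. ▶

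The fibre of $\operatorname{gr}P$ at $w\in W$ is $E_{x,y}$. A form $\ell\in V^*$ acts on it by an operator $T(\ell,w)$, which is bilinear in $(\ell,w)$.

LEMMA 2. *The operators $T(\ell,w)$ are diagonalizable and commute with each other.*

◀ Let $e\in E_{x,y}\cap\mathbf C^d$ and $p=\sum_{\beta\le d}e^\beta p_\beta$. Let $f\in\mathfrak m_x$ have differential $\ell$. Given $k$, choose $\chi$ equal to $1$ near $x$, such that $\chi p$ lies in the part at $x$ modulo $P\mathfrak m_y^k$. Then $f^k\chi p\in P\mathfrak m_y^k$. By (§4b), it equals $\sum_{\alpha\le d'}p_\alpha c_\alpha$ with $c_\alpha\in\mathfrak m_y^k$, where $d'$ depends only on $d$. Taking leading terms,
$$T(\ell,w)^ke\in\theta(\mathbf C^{d'})\quad\text{for all }\ell,w,k.\tag{3}$$
Every fibre of $\operatorname{gr}P$ is therefore punctual. By the Note of (§5), every $T(\ell,w)$ is diagonalizable.

The commutator $[T(\ell,w),T(\ell',w')]$ vanishes for $w=w'$, since $\mathbf C[V]$ is commutative. It vanishes for $\ell=\ell'$ by (3) and (§6). It is thus antisymmetric in $(\ell,\ell')$ and in $(w,w')$, hence unchanged when both pairs are exchanged. But that exchange reverses a commutator, so it is zero. ▶

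Consequently $E_{x,y}$ is the direct sum of the subspaces on which $T(\ell,w)=\ell(Lw)$. This condition means $\ell\otimes e=e\otimes(\ell\circ L)$ in degree one, so these subspaces are the $E_z$. Since the identification $V^*\otimes E_{x,y}=E_{x,y}\otimes W^*$ is bijective, each $L$ that occurs is invertible.

Faithfulness of the isotropy now shows that $G$ acts freely on $Z$. With (§5b), it follows that $P_y$ is a direct sum of copies of $A/A\mathfrak m_x$. Their number $r$ is finite, as $P_y$ is finitely generated. Comparing endomorphisms gives $\mathbf C[\Gamma_y]\simeq M_r(\mathbf C[\Gamma_x])$. The left side has a homomorphism onto $\mathbf C$, so $r=1$. With the mirror argument, this proves (a) and (b).

For (c), let $f\in\mathfrak m_x$ and $p(y)=e$. Then $fp\in P\mathfrak m_y$, and its leading term evaluated at $v$ is $\theta\,\partial_v(\hat fp)(y)$. This equals $\theta\,\partial_v\hat f(y)e$, because $\theta\hat f(y)=0$. For constant $f$, use $\Pi(\partial_v\Pi)\Pi=0$.

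For (d), note that on any $\mathbf C^d$ the map $\theta$ agrees with $\hat\chi(y)$ for a suitable cutoff $\chi$. By (§4b), $\theta(\mathbf C^d)\subset\mathbf C^{d'}$ uniformly in $x,y$. The components of $e=\theta p(y)$ are polynomials in a generic $T(\ell,w)$ applied to $e$, so (3) concludes. □

By construction, the sections $z\mapsto p[z]$ transform under $A$ and $B$ according to (1).

## From the Fibres to a Manifold

So far $Z$ is only a set. We now study how the lines $E_z\subset\mathbf C^\infty$ vary. Throughout, $z_k=(x_k,y_k,L_k)$, and similarly with primes.

**8. BOUNDED SUBSETS** — Let $Z^d=\{z\in Z\mid E_z\subset\mathbf C^d\}$, and call a subset of $Z$ *bounded* if it lies in some $Z^d$. By (§7d), the set $\{z\mid p[z]\ne0\}$ is bounded for each $p$. Conversely, $Z^d$ is covered by these sets for $p_1,\dots,p_d$. Because of local units, a bounded set has relatively compact images in $M$ and $N$.

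PROPOSITION. *Given $d$ and $x_0\in M$, there is a finite set $F\subset G_{x_0}$ such that, for all $z=(x,y,L)\in Z^d$ with $x$ near $x_0$,*
$$\Pi(y)\mathbf C^d\subset\bigoplus_{g\in F}E_{gz}.\tag{4}$$

*Proof.* We first show that, for each $d$, the arrows $g$ joining two points of $Z^d$ lie in a compact set. Let $z,gz\in Z^d$. Choose nonzero $e\in E_z$ and $e'\in E_{gz}$, and put $p'=\sum_{\beta\le d}e'^\beta p_\beta$.

Some coordinate $e^\alpha$, with $\alpha\le d$, is nonzero. It is the coefficient of the unit arrow in $q_\alpha e\in B_y$. For a suitable cutoff $\chi$ at $y$, the element $b=\chi q_\alpha e$ lies in $\mathbf C[\Gamma_y]$ and has $b(1)\ne0$. Then
$$(p'\chi q_\alpha)e=\sum_{h\in\Gamma_y}b(h)\,e'\cdot h$$
has a nonzero component in $E_{gz}$, since $H$ acts freely. Hence the function $p'\chi q_\alpha\in A$ does not vanish at $g$. By the mirror of (§4b), $p'\chi\in\sum_jC^\infty(M)\tilde p_j$, for a finite family $\tilde p_j$ depending only on $d$. So $g$ lies in the support of one of the finitely many $\tilde p_jq_\alpha$.

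The arrows of a compact set whose source is near $x_0$ lie on finitely many disjoint bisections through points of $G_{x_0}$. Applying this with $d$ enlarged so that $\mathbf C^d$ contains all components of the original $p_1,\dots,p_d$, we get (4). □

**9. COMPACTNESS** — We write $z_k\to z_0$ if the sequence is bounded, $(x_k,y_k)\to(x_0,y_0)$, and generators $e_k$ of $E_{z_k}$ can be chosen to converge to a generator $e_0$ of $E_{z_0}$.

Translation by a fixed bisection preserves convergence. On the left, apply a matrix $\hat a(y_k)$. On the right, evaluate $\sum_\beta e_k^\beta p_\beta b$ at the translate of $y_k$, for a suitable $b$ supported in the bisection.

If $z_k\to z_0$, then by (4) the vector $p(y_k)$ is a combination of the $ge_k$, with $g$ in a fixed finite set. These vectors converge to independent vectors, so
$$p[gz_k]\to p[gz_0]\quad\text{for all }p\in P\text{ and }g\in G_{x_0}.\tag{5}$$

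THEOREM. *Every bounded sequence in $Z$ has a convergent subsequence.*

*Proof.* We begin by comparing eigenvectors at two nearby points.

LEMMA. *Let $z'_k\to z_0$ and $(x_k,y_k)\to(x_0,y_0)$. Suppose that vectors $w_k\in E_{x_k,y_k}\cap\mathbf C^d$ converge to a vector $w$ with a nonzero component in $E_{z_0}$. Then, in any local coordinates,*
$$x_k-x'_k=L_0(y_k-y'_k)+o(|y_k-y'_k|).$$

◀ Choose converging generators of the $E_{z'_k}$, and let $\epsilon_k(u)$ be the coefficient of the generator in $\Pi(y'_k)u$. By (5), the rows $\epsilon_k$ converge entrywise to the corresponding row $\epsilon_0$. For $f\in C^\infty(M)$,
$$\big(f(x_k)-f(x'_k)\big)\,\epsilon_k(w_k)=\epsilon_k\big(\hat f(y_k)-\hat f(y'_k)\big)w_k .$$
Since $w\in E_{x_0,y_0}$, formula (2) shows that the right side is $df(L_0(y_k-y'_k))\,\epsilon_0(w)+o(|y_k-y'_k|)$. Divide by $\epsilon_k(w_k)$, which tends to $\epsilon_0(w)\neq0$. ▶

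Let $z_k$ be bounded. We pass to subsequences freely. Thus $(x_k,y_k)\to(x_0,y_0)$, and unit vectors $e_k\in E_{z_k}$ converge to some $e\in E_{x_0,y_0}$. In a chart at $x_0$ that linearizes $\Gamma=\Gamma_{x_0}$, we may also assume
$$x_k=r_{1,k}v_1+\dots+r_{m,k}v_m,$$
with the $v_i$ orthonormal, $r_{i,k}>0$ and $r_{i+1,k}=o(r_{i,k})$. Indeed, take $v_1=\lim x_k/|x_k|$ and repeat with the projection on $v_1^\perp$, until that projection vanishes.

We argue by induction on $m$. If $m=0$, then $x_k=x_0$. Each $p$ has finitely many nonzero components above $x_0$, so the sequence takes finitely many values.

Let $m>0$. Put $r_k=r_{m,k}$ and $x'_k=x_k-r_kv_m$. Let $\Delta\subset\Gamma$ be the subgroup fixing all the $v_i$. Considering the first $v_i$ that $\gamma$ moves, we see that
$$\liminf|\gamma x_k-x_k|/r_k>0\quad\text{for }\gamma\in\Gamma\setminus\Delta.\tag{6}$$

By the mirror of (§3), an element $p\notin\mathfrak m_{x_0}P$ stays outside $\mathfrak m_xP$ for $x$ near $x_0$. Hence there is a bounded sequence $z'_k$ above $x'_k$. By induction, we may assume that it converges to a point above $x_0$. Since $H$ is transitive on that fibre, after a right translation the limit $z_0$ lies above $(x_0,y_0)$, and $e$ has a nonzero component in $E_{z_0}$. The Lemma and the invertibility of $L_0$ give
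$$|y_k-y'_k|=O(r_k),\qquad L_0(y_k-y'_k)=x_k-x'_k+o(r_k).\tag{7}$$

For $g\in G_{x_0}$, put $E(g\Delta)=\bigoplus_{\gamma\in\Delta}E_{g\gamma z_0}$. We claim that *any limit of vectors of $E_{gx_k,y_k}\cap\mathbf C^d$ lies in $E(g\Delta)$*. Such a limit lies in $E_{gx_0,y_0}$. Suppose that its component at $g\gamma z_0$ is nonzero, with $\gamma\in\Gamma$. Apply the Lemma to $g\gamma z'_k$, in the chart transported by $g$. With (7), we get
$$x_k-\gamma x'_k=\gamma(x_k-x'_k)+o(r_k).$$
So $\gamma\in\Delta$ by (6), which proves the claim. In particular $e\in E(\Delta)$.

Now fix $f\in C^\infty(M)$ and a coordinate direction $v$ on $N$, and consider
$$u_k=\Pi(y_k)\,\partial_v\hat f(y_k)\,e_k\ \longrightarrow\ u=\Pi(y_0)\,\partial_v\hat f(y_0)\,e .$$
Decompose $u_k$ by (4), and group the terms according to the cosets $g\Delta$. The piece of a coset lies in $E_{gx_k,y_k}$, and in a fixed $\mathbf C^d$ by (§7d). By (6), the piece of the trivial coset is $\theta_{x_k,y_k}u_k$ for large $k$.

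These pieces are bounded. Otherwise, dividing by the largest norm and passing to a limit would give a nontrivial relation between the independent spaces $E(g\Delta)$. Hence $\theta_{x_k,y_k}u_k$ tends to the component of $u$ in $E(\Delta)$.

By (2), $\theta_{x_k,y_k}u_k$ is a multiple of $e_k$, so this component is a multiple of $e$. Write $e=\sum_{\gamma\in\Delta}\xi_\gamma$ with $\xi_\gamma\in E_{\gamma z_0}$. By (2) again, the component equals $\sum df(\gamma L_0v)\,\xi_\gamma$. As $f$ and $v$ are arbitrary, $\gamma L_0$ is the same for all $\gamma$ with $\xi_\gamma\neq0$. So there is only one such $\gamma$, and $z_k\to\gamma z_0$. □

**10. SMOOTHNESS** — A *branch* is a section $\zeta(y)=(\phi(y),y,L(y))$ of $Z$ over an open set $U\subset N$, such that the lines $E_{\zeta(y)}$ are generated by a smooth map $e:U\to\mathbf C^d$.

THEOREM. *Every $z_0\in Z$ lies on a branch.*

*Proof.* We construct a continuous $e$, show that it is smooth along generic lines, and then bound its derivatives along these lines uniformly.

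LEMMA 1. *Near $y_0$ there is a section $\zeta$ through $z_0$, with generators $e(y)\in\mathbf C^d$, such that $\phi$, $L$ and $e$ are continuous.*

◀ Choose $p$ such that $p(y_0)$ is a unit vector of $E_{z_0}$. Let $\bar z$ lie above a point $\bar y$ with $p(\bar y)\neq0$, and let $y_k\to\bar y$. Pick $z_k$ above $y_k$ with $p[z_k]\ne0$. By (§9), after passing to a subsequence and translating on the left, $z_k\to\bar z$.

Apply this with $\bar z=z_0$. By (4) and (5), for $y$ near $y_0$ exactly one component of $p(y)$ has norm greater than $1/2$. Call it $e(y)=p[\zeta(y)]$. Apply it next with $\bar z=\zeta(\bar y)$. By (5), $z_k=\zeta(y_k)$ for large $k$. So $e$ and $\phi$ are continuous, and $L$ is continuous by (2) and (5). ▶

Renumbering and rescaling, we assume that the first coordinate of $e$ is $1$. We use a linearizing chart at $x_0$ and any chart at $y_0$. Let $\Gamma=\Gamma_{x_0}$, let $F$ be given by (4), and let $F_0=(F\cap\Gamma)\setminus\{1\}$. Call a real vector $v$ *generic* if $(\gamma-1)L_0v\ne0$ for all $\gamma\in F_0$. This excludes finitely many proper subspaces. Fix a generic $v$, and denote $\partial_v$ by a prime.

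LEMMA 2. *Near $y_0$, the map $e$ is smooth along every line of direction $v$.*

◀ Take $y_1$ near $y_0$, and put $x_1=\phi(y_1)$ and $\theta=\theta_{x_1,y_1}$. Every $g\in F\setminus\{1\}$ that fixes $x_1$ belongs to $F_0$, and so satisfies $(g-1)L(y_1)v\neq0$. Choose $f\in\mathfrak m_{x_1}$ whose differential at $x_1$ kills none of these vectors, and with $f(gx_1)\ne0$ for the $g\in F$ that move $x_1$.

Put $T(t)=\hat f(y_1+tv)$. Since $\theta T(0)=0$, we have $\theta T(t)=tK(t)$ on $\mathbf C^d$, with $K$ smooth. For $t\neq0$, let $\nu(t)=f(\phi(y_1+tv))/t$. Then $u=e(y_1+tv)$ and $\nu=\nu(t)$ solve the finite smooth system
$$T(t)u=t\nu u,\qquad K(t)u=\nu\,\theta u,\qquad\Pi(y_1+tv)u=u,\qquad u^1=1 .$$
The second equation shows that $\nu$ extends continuously to $t=0$.

At $t=0$, the differential of the system in $(u,\nu)\in\mathbf C^d\times\mathbf C$ is injective. Indeed, let $(\dot u,\dot\nu)$ be in its kernel. The third equation and (4) give $\dot u=\sum_{g\in F}c_g\,ge(y_1)$. The first gives $c_g=0$ when $gx_1\neq x_1$. The second, with (2), gives $c_g=0$ for the remaining $g\ne1$, and $\dot\nu=0$. The last gives $c_1=0$.

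The implicit function theorem, applied to a square subsystem with invertible differential, shows that our continuous solution is smooth in $t$. ▶

Let $\mathcal R$ be the ring of germs at $y_0$ of the form $\Phi(y,e(y))$, with $\Phi$ smooth near $(y_0,e(y_0))$. For $g\in G_{x_0}$, the vector $e_g(y)=ge(y)$ has the form $\hat a(y)e(y)$, so its entries lie in $\mathcal R$. Let $\epsilon_g(u)$ be the coefficient of $e_g(y)$ in $\Pi(y)u$. By (4) and Cramer's rule, each entry of the row $\epsilon_g$ lies in $\mathcal R$. Put
$$\omega_{gh}=\epsilon_g(e_h')\quad(g,h\in G_{x_0}),\qquad\omega_\gamma=\omega_{\gamma1},\qquad\mathcal M=\mathcal R+\sum_{\gamma\in F_0}\mathcal R\,\omega_\gamma .$$

LEMMA 3. *The entries of $e'$ lie in $\mathcal M$. For each $\gamma\in F_0$ there is a real continuous function $\delta_\gamma$, with $\delta_\gamma(y_0)=0$, $\delta'_\gamma\in\mathcal R$ and $\delta'_\gamma(y_0)\ne0$, such that*
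$$\delta_\gamma\omega_\gamma'+2\delta_\gamma'\omega_\gamma=b_\gamma+\sum_{\sigma\in F_0}c_{\gamma\sigma}\omega_\sigma,\tag{8}$$
*where $b_\gamma,c_{\gamma\sigma}\in\mathcal R$ and $c_{\gamma\sigma}(y_0)=0$.*

◀ For a smooth matrix $S=\Pi S\Pi$ as in (§3), put $S_{gh}=\epsilon_g(Se_h)\in\mathcal R$ and $\nabla S=\Pi S'\Pi$. Differentiating $Se_h=\sum_jS_{jh}e_j$ gives
$$(S_{gh})'=(\nabla S)_{gh}+\sum_{j\in G_{x_0}}\big(S_{gj}\omega_{jh}-\omega_{gj}S_{jh}\big),\tag{9}$$
where the sum is finite by (4). The matrix $\hat f$ is diagonal in the frame $(e_g)$, with entries $\lambda_g=f(g\phi)$. Hence
$$(\nabla\hat f)_{gg}=\lambda_g',\qquad(\nabla\hat f)_{gh}=(\lambda_h-\lambda_g)\,\omega_{gh}\quad(g\neq h).\tag{10}$$
Choosing $f$ to separate $gx_0$ from $hx_0$, we see that $\omega_{gh}\in\mathcal R$ whenever these points differ.

Next, $e'=\sum_{g\in F}\omega_{g1}e_g+\Pi'e$. Its first coordinate vanishes, so $\omega_{11}\in\mathcal M$. Thus the entries of $e'$ lie in $\mathcal M$. So do the entries of every $e'_h$, and therefore all the $\omega_{gh}$.

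Now choose $f$ real, with $df_{x_0}((\gamma-1)L_0v)\neq0$ for all $\gamma\in F_0$. Put $\delta_\gamma=\lambda_\gamma-\lambda_1$ and $S=\nabla\hat f$. By (10),
$$S_{\gamma1}=-\delta_\gamma\omega_\gamma,\qquad S_{\gamma\gamma}-S_{11}=\delta'_\gamma .$$
By (2), $\delta_\gamma'(y_0)\neq0$, and $S_{gh}(y_0)=0$ for distinct $g,h\in\Gamma$.

Write (9) for the entry $(\gamma,1)$. Its left side is $-(\delta_\gamma\omega_\gamma)'$. On the right, the diagonal entries of $S$ contribute $\delta'_\gamma\omega_\gamma$. The other terms with $j\in\Gamma$ are elements of $\mathcal M$ multiplied by elements of $\mathcal R$ that vanish at $y_0$. The terms with $j\notin\Gamma$ lie in $\mathcal R$, as does $(\nabla S)_{\gamma1}$. This is (8). ▶

LEMMA 4. *There is a neighborhood of $y_0$ on which $\partial_v^ke$ is bounded, for each $k$.*

◀ If $F_0$ is empty, the entries of $e'$ lie in $\mathcal R$, and the claim follows by differentiation. Otherwise, choose $\kappa>0$ and a small compact box around $y_0$, made of segments of direction $v$, on which Lemma 3 holds and
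$$|\delta'_\gamma|\ge\kappa,\qquad\sum_\sigma|c_{\gamma\sigma}|\le\kappa .$$
Each $\delta_\gamma$ changes sign on the central segment. Making the box thinner, we may assume that each $\delta_\gamma$ has a zero on every segment.

Suppose that the derivatives $\omega_\sigma^{(j)}$ are bounded on the box for $j<k$. Since $e'$ has entries in $\mathcal M$, the derivatives of $e$ up to order $k$ are bounded. So are those of $\delta'_\gamma$, $b_\gamma$ and $c_{\gamma\sigma}$. Differentiating (8) $k$ times gives
$$\delta_\gamma\omega_\gamma^{(k+1)}+(k+2)\delta'_\gamma\omega_\gamma^{(k)}=\eta_\gamma,\qquad|\eta_\gamma|\le C_k+\kappa\max_\sigma|\omega_\sigma^{(k)}|,$$
with $C_k$ independent of the segment. Thus $(\delta_\gamma^{k+2}\omega_\gamma^{(k)})'=\delta_\gamma^{k+1}\eta_\gamma$.

On a given segment, let $\Omega$ be the maximum of all the $|\omega_\sigma^{(k)}|$. It is finite by Lemma 2. Integrate from the zero of $\delta_\gamma$, using
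$$\Big|\int|\delta_\gamma|^{k+1}dt\Big|\le\frac{|\delta_\gamma|^{k+2}}{(k+2)\kappa}.$$
We obtain $\Omega\le(C_k+\kappa\Omega)/(2\kappa)$, that is, $\Omega\le C_k/\kappa$. This completes the induction. ▶

Finally, take a basis $v_1,\dots,v_n$ of generic vectors, and a cutoff $\chi$ at $y_0$ with small support. All the derivatives $\partial_{v_i}^k(\chi e)$ are bounded, and by Fubini's theorem they are the distributional derivatives. By the Fourier transform, $\chi e$ lies in every Sobolev space $H^k$. So $e$ is smooth near $y_0$. □

**11. RECOVERING THE EQUIVALENCE** — We can now assemble $Z$ and its line bundle.

*Proof of the theorem of* (§2). On a branch, $\hat fe=(f\circ\phi)e$ for all $f$, so $\phi$ is smooth. Differentiating this identity and using (2) gives $L=D\phi$. Hence $\phi$ is a local diffeomorphism. Left and right translates of a branch by bisections are locally branches, by the formulas at the start of (§9).

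Two branches $\zeta,\zeta'$ that agree at $y_0$ agree nearby. Indeed, by (4), $\zeta'(y)=g(y)\zeta(y)$ with $g(y)$ in a finite set, and continuity of the lines forces $g(y)=1$ near $y_0$.

The branches therefore form an atlas of $Z$. For this atlas, both projections are local diffeomorphisms and both actions are smooth. Over the domain $U$ of a branch, $(g,y)\mapsto g\zeta(y)$ is a diffeomorphism from $G\times_MU$ onto $Z|_U$. So $Z$ is Hausdorff and second countable, and $Z\to N$ is $G$-principal. By (§7b), the map $Z\times_NH\to Z\times_MZ$ is a bijective local diffeomorphism, so $Z\to M$ is $H$-principal.

The lines $E_z$, with the frames $e$, form a smooth equivariant line bundle $E$. Each section $z\mapsto p[z]$ is smooth, by (4) and Cramer's rule. It has compact support, because $p(y)$ vanishes outside a compact set and, locally on $N$, involves finitely many branches.

We thus have an injective bimodule map $P\to C_c^\infty(Z,E)$. A section $\chi e$ with compact support in one branch is the image of $\sum_\alpha p_\alpha\chi e^\alpha$. By a partition of unity, the map is onto.

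For uniqueness, start from $P=C_c^\infty(Z_1,E_1)$. Each point of $Z_1$ determines a germ of diffeomorphism from $N$ to $M$. Distinct points give distinct 1-jets, since the isotropy is faithful on tangent spaces. The definition in (§7), which uses only the bimodule, returns exactly these jets and the fibres of $E_1$. The branches are the local smooth sections of $Z_1\to N$. So $(Z,E)\simeq(Z_1,E_1)$. □

## The Algebras of a Quasifold

We return to diffeology, and then show why the theorem concerns smooth functions with compact support.

**12. RECOVERING THE QUASIFOLD** — A *quasifold* is a diffeological space locally diffeomorphic to quotients $\mathbf R^n/\Gamma$, for countable groups $\Gamma\subset\operatorname{Aff}(\mathbf R^n)$. Given a countable atlas of a quasifold $X$, let $M$ be the disjoint union of the preimages in $\mathbf R^n$ of the chart domains. The *structure groupoid* $G$ consists of the germs of local diffeomorphisms of $M$ that commute with the projection to $X$.

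We use the following facts from [IZP21, §§3, 4, 6, 8]. The groupoid $G$ is étale and Hausdorff, and its diffeological orbit space is $X$. Within one chart, its arrows are the germs of the elements of $\Gamma$.

Thus the arrows from a small open set to a given chart are the translates of one local diffeomorphism by a countable group, and $G$ is second countable. The isotropy at $x$ consists of affine maps fixing $x$, so $G$ has linear isotropy.

THEOREM. *Let $X$, $X'$ be quasifolds with countable atlases, and let $G$, $H$ be their structure groupoids. The isomorphism classes of equivalence bimodules between $C_c^\infty(G)$ and $C_c^\infty(H)$ correspond bijectively to the pairs made of a diffeomorphism $X'\to X$ and an isomorphism class of $H$-equivariant complex line bundles on the objects of $H$.*

*In particular, these algebras are Morita equivalent if and only if $X$ and $X'$ are diffeomorphic. In that case $C^*(G)$ and $C^*(H)$ are strongly Morita equivalent.*

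*Proof.* By (§2), the bimodules correspond to pairs $(Z,E)$. By the main theorem of [KM22], passing to orbit spaces is a bijection from isomorphism classes of equivalences between effective quasifold groupoids onto diffeomorphisms between their orbit spaces.

An equivalence $Z$ has no nontrivial automorphism, since its points are determined by their 1-jets. Since $Z\to N$ is $G$-principal, equivariant line bundles on $Z$ correspond by descent to $H$-equivariant line bundles on $N$. This gives the bijection. Finally, equivalent second countable locally compact groupoids with Haar systems have strongly Morita equivalent C\*-algebras [MRW87, Thm. 2.8]. □

**13. WHAT THE COMPLETION FORGETS** — The following example is an instance of the usual Fourier duality for noncommutative tori. Let $1,\alpha,\beta$ be linearly independent over $\mathbf Q$, and consider
$$X=\mathbf R/(\mathbf Z+\alpha\mathbf Z+\beta\mathbf Z),\qquad X'=\mathbf R^2/(\mathbf Z^2+\mathbf Z(\alpha,\beta)).$$
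Dividing by $\mathbf Z$ and by $\mathbf Z^2$ respectively, we see that their structure groupoids are equivalent to the rotation groupoids $\mathbf Z^2\ltimes S^1$ and $\mathbf Z\ltimes T^2$. Both crossed products are the universal C\*-algebra on unitaries $U,V_1,V_2$ such that
$$V_1V_2=V_2V_1,\qquad V_1U=e^{2i\pi\alpha}UV_1,\qquad V_2U=e^{2i\pi\beta}UV_2 .$$
In the first, $U$ generates the functions on the circle. In the second, $V_1$ and $V_2$ generate the functions on the torus.

So $X$ and $X'$ have Morita equivalent C\*-algebras, although their dimensions are $1$ and $2$. By (§12), their smooth convolution algebras are not Morita equivalent.

REMARK 1. Compactly supported continuous functions would not suffice either, since they cannot distinguish an exotic sphere from the standard one.

REMARK 2. Faithfulness cannot be dropped in (§2). The groups $\mathbf Z/4$ and $(\mathbf Z/2)^2$, acting on a point, are inequivalent groupoids with the same algebra $\mathbf C^4$. We do not know whether the theorem holds for every effective Hausdorff étale Lie groupoid.
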